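\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref,mathrsfs}
\usepackage{paralist}
\newtheorem{The}{Theorem}[section]
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[The]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\tA}{\tilde{\mathscr{A}}}
\newcommand{\tN}{\tilde{\mathscr{N}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}

\title[Closed singular curves and homoclinic orbits]{Closed singular curves of weak KAM solutions and homoclinic orbits in three degrees of freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35F21, 37J51, 37J46, 37B40, 49L25}
\keywords{Singularities, weak KAM theory, Aubry set, homoclinic orbits, topological entropy.}

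\begin{document}

\begin{abstract}
We study Tonelli Hamiltonians on the $n$-torus on a supercritical energy level. First, we prove a closing lemma for singularities: if weak KAM solutions are unique and singular, then, after an arbitrarily small change of the cohomology class, the singular set contains a noncontractible closed curve. Then, we construct homoclinic orbits by minimizing the action among curves that wind in a prescribed way around tori of codimension two. Finally, we combine these results for $n=3$. For every Hamiltonian, a class with a singular weak KAM solution is a limit of classes whose Aubry sets have homoclinic orbits. Moreover, the topological entropy is positive unless that class is a limit of flats of the $\alpha$-function or of classes with several solutions.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a smooth Tonelli Hamiltonian on $\T^n\times\R^n$, $n\geqslant2$. Mather's function $\alpha$ assigns to $c\in\R^n$ the only constant for which
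\begin{equation}\label{HJ}
H\big(x,c+Du(x)\big)=\alpha(c),\qquad x\in\T^n,
\end{equation}
has a viscosity (or weak KAM) solution $u_c$. We fix a supercritical energy $E>\min\alpha$ and let $c$ range over the convex hypersurface
\[
\cS=\{c\in\R^n:\alpha(c)=E\}.
\]
For a mechanical Hamiltonian $\frac12\langle A(x)p,p\rangle+V(x)$, the energy condition reads $E>\max V$.

To each $c\in\cS$ corresponds a compact invariant set $\tA_c$, the Aubry set, which is a Lipschitz graph over a subset $\A_c$ of $\T^n$. When $\A_c=\T^n$, this graph is an invariant Lagrangian torus and $u_c$ is of class $C^{1,1}$. A point of the singular set $\Sigma_{u_c}$, where $u_c$ fails to be differentiable, therefore shows that the torus is missing. One expects homoclinic orbits to appear in its place. Here an orbit is called \emph{homoclinic to $\tA_c$} if it is not contained in $\tA_c$ and converges to $\tA_c$ in both time directions.

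Cannarsa, Cheng and Zhang \cite{CCZ} proposed to find such orbits through the singularities themselves. For supercritical mechanical systems, they showed that singularities propagate along Lipschitz arcs. They also showed that a singular point of the barrier function lies on a homoclinic orbit if two conjugate solutions have a common reachable gradient there, and they left open how to ensure this condition. Cannarsa and Cheng \cite{CC15} continued this program by means of critical point theory. They obtained criteria in any dimension and an existence result on $\T^2$. The propagation theory has since become global \cite{CC17,CCF,CCC,CCHW}, but it has not produced homoclinic orbits in higher dimension.

The variational constructions that work in every dimension need information on the Aubry set. They apply when it splits into several Aubry classes, when a nonzero element of $H^1(\T^n,\R)$ vanishes near it, or when it is a hyperbolic torus (see \cite{Bolotin,Fathi98,CP,Bernard02}). None of this need hold for the remnant of a nonresonant invariant torus. For twist maps and for $n=2$ the gap is filled by the order structure of minimizers \cite{Mather85,Mather86}, which also shows that the absence of an invariant torus with irrational rotation number forces positive entropy \cite{Angenent,GK}. For $n\geqslant3$ there is no such order. The purpose of this paper is to treat $n=3$, with no genericity, hyperbolicity or smallness assumption on $H$.

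First, we prove a closing lemma for singularities in any dimension (Theorem~\ref{th:closing}). If \eqref{HJ} has a unique solution for every $c$ in an open subset of $\cS$, and these solutions are singular, then $\Sigma_{u_c}$ contains a noncontractible closed curve for an open dense set of those classes. The idea is to follow a gap of the Aubry set for a long time. Its asymptotic direction is normal to $\cS$ at $c$, so that, by a degree argument, $c$ can be tuned until the gap meets a translate of itself.

Then, we show that a torus of codimension two in the complement of $\A_c$ can replace the missing order structure (Theorem~\ref{th:torus}). Curves of small action pass either above or below each lift of that torus. Prescribing a passage that no orbit of $\tA_c$ performs, and minimizing in the spirit of \cite{Mather85,Mather93}, we obtain homoclinic orbits. These are local minimizers of the action, not necessarily global ones, so the condition of \cite{CCZ} is not needed.

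Finally, for $n=3$ a closed curve has codimension two, and the two results fit together. Our main theorem (Theorem~\ref{th:main}) states that \emph{every class $c_0\in\cS$ with a singular weak KAM solution is a limit of classes whose Aubry sets have homoclinic orbits}. Thus, for a dense set of classes, the Aubry set is an invariant torus or has a homoclinic orbit. Moreover, the flow on $\{H=E\}$ has positive topological entropy, unless every neighborhood of $c_0$ in $\cS$ contains a segment or a class with several solutions. We do not obtain a homoclinic orbit for the class $c_0$ itself, and we do not prove the main theorem for $n\geqslant4$ (see Remark~\ref{re:open}).

Section~2 contains notation and two lemmas on rotation vectors. The closing lemma is proved in Section~3, and Section~4 deals with homoclinic orbits and entropy. The results from weak KAM theory that we use are stated in Appendix~A.

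\section{Preliminaries}

We identify subsets of $\T^n$ with periodic subsets of $\R^n$, and curves with their lifts. The \emph{class} of a closed curve is its displacement, a vector of $\Z^n$. For an open set $G\subset\T^n$, we denote by $\Gamma(G)$ the linear span of the classes of the closed curves in $G$. We set
\[
G_c=\T^n\setminus\A_c,\qquad \cB=\{c:\alpha(c)\leqslant E\},
\]
so that $\cB$ is a convex body with boundary $\cS$.

\begin{defn}
A class $c\in\cS$ is \emph{simple} if the solution of \eqref{HJ} is unique up to constants. It is \emph{smooth} if $\cB$ has a unique outer unit normal $\nu$ at $c$. It is \emph{extreme} if it is not the midpoint of a segment contained in $\cS$.
\end{defn}

Segments are always understood to be nontrivial. Smooth classes form a residual set of full measure in $\cS$. The subdifferential $\partial\alpha(c)$ is a compact set of nonzero outer normals to $\cB$ at $c$, and it is upper semicontinuous in $c$.

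\subsection{The reduced action}
Let $L$ be the Lagrangian of $H$. Fix $c\in\cS$, and let $w$ be the subsolution of Proposition~\ref{pr:facts}(a). The function
\[
\ell(x,v)=L(x,v)-\langle c+Dw(x),v\rangle+E
\]
is continuous, nonnegative and superlinear, and it vanishes exactly on $\tA_c$. By the \emph{action} of an absolutely continuous curve we mean
\[
A(\gamma)=\int\ell(\gamma,\dot\gamma)\,dt.
\]
It differs from $\int(L+E)\,dt$ by boundary terms, so Tonelli's theorems on compactness, semicontinuity and regularity of minimizers apply to it. The curves of zero action are the arcs of the \emph{Aubry orbits}, that is, of the projected orbits of $\tA_c$. By adding short segments, one can move the endpoints of a curve by a distance $r$ at the cost of $O(r)$ in action.

\begin{Lem}\label{le:basic}
\begin{enumerate}[\rm (a)]
\item An extremal $\gamma:\R\to\T^n$ with $0<A(\gamma)<\infty$ is homoclinic to $\tA_c$.
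\item If $Z\subset G_c$ is compact, there are $\varepsilon_0,r_0\in(0,1)$ such that every curve of duration at least $1$ with $A(\gamma)\leqslant\varepsilon_0$ stays at distance at least $r_0$ from $Z$.
\item If $c$ is simple, any two points of $\A_c$ are joined by curves of arbitrarily small action and arbitrarily long duration.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) The orbit lies on a compact energy level. Hence $\ell(\gamma,\dot\gamma)$ is uniformly continuous and integrable, and so it tends to zero.

(b) Otherwise, Tonelli's theorem would give an arc of zero action meeting $Z$.

(c) This follows from Proposition~\ref{pr:facts}(d).
\end{proof}

\subsection{Rotation vectors}
The next two lemmas belong to the theory of asymptotic cycles \cite{Schwartzman}.

\begin{Lem}\label{le:drift}
Let $g$ be a linear form on $\R^n$, and let $r\in\R$ satisfy $g(\rho)<r$ for all $\rho\in\partial\alpha(c)$. Then there are $\varphi\in C^\infty(\T^n)$ and $C>0$ such that $g(v)+\langle D\varphi(x),v\rangle<r$ on $\tA_c$, and
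\[
g(v)+\langle D\varphi(x),v\rangle\leqslant r+C\ell(x,v)\qquad\text{for all }(x,v).
\]
\end{Lem}

\begin{proof}
Let $\Phi_t$ be the flow on $\R^n$ of the Lipschitz field $X=H_p(x,c+Dw)$. Invariant probability measures on $\A_c$ have their rotation vectors in $\partial\alpha(c)$. Therefore, for some large $T$, we have $g(\Phi_Tx-x)<rT$ on $\A_c$, and hence on a neighborhood of it. The function
\[
g_T(x)=\frac1T\int_0^Tg(\Phi_tx)\,dt
\]
is Lipschitz, $g_T-g$ is periodic, and $\langle Dg_T,X\rangle=g(\Phi_Tx-x)/T$ almost everywhere. Since $X$ is continuous, a mollification $\varphi$ of $g_T-g$ satisfies the first inequality. That inequality persists on a neighborhood of $\tA_c$. Outside this neighborhood, $\ell$ is bounded below by a positive multiple of $1+|v|$, which gives the second inequality.
\end{proof}

\begin{Lem}\label{le:recurrence}
Let $X$ be a Lipschitz vector field on $\T^n$, let $G$ be an open invariant set, and let $\mu$ be an invariant probability measure. Then $\int_GX\,d\mu\in\Gamma(G)$.
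\end{Lem}

\begin{proof}
For $\mu$-almost every $x\in G$, the orbit of $x$ is recurrent and has a mean velocity $\rho(x)$. Close it up at return times $t_j\to\infty$ inside a small ball contained in $G$. The resulting curves have classes $k_j$ with $k_j/t_j\to\rho(x)$. Thus $\rho(x)\in\Gamma(G)$, and we conclude by Birkhoff's theorem.
\end{proof}

\section{Closed singular curves for weak KAM solutions}

If $c$ is simple, then $u_c$ is singular if and only if $G_c\neq\varnothing$. In that case every closed curve in $G_c$ is homotopic to a closed curve in $\Sigma_{u_c}$, by Proposition~\ref{pr:facts}(f). So we look for closed curves in $G_c$.

On a set of simple classes, $\tA_c$ depends upper semicontinuously on $c$, by Proposition~\ref{pr:facts}(c) and (d). In particular, a compact subset of $G_c$ remains in $G_{c'}$ for all nearby simple classes $c'$.

\subsection{Flats of the $\alpha$-function}
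The first step in the next proof goes back to Massart \cite{Massart}.

\begin{Pro}\label{pr:flat}
If $c$ is the midpoint of a segment $[c^-,c^+]\subset\cS$, then $\Gamma(G_c)$ contains the hyperplane orthogonal to $c^+-c^-$.
\end{Pro}

\begin{proof}
Let $w^\pm$ be $C^{1,1}$ subsolutions for $c^\pm$, and set $\eta^\pm=c^\pm+Dw^\pm$. The mean of $w^+$ and $w^-$ is a subsolution for $c$, so it solves the equation on $\A_c$. By the strict convexity of $H$, we get $\eta^+=\eta^-$ on $\A_c$.

For any antisymmetric matrix $J$, the field $J(\eta^+-\eta^-)$ is Lipschitz and divergence free, and it vanishes on $\A_c$. Its flow thus preserves $G_c$ and the Lebesgue measure. By Lemma~\ref{le:recurrence}, its mean $J(c^+-c^-)$ belongs to $\Gamma(G_c)$. As $J$ varies, these vectors fill the hyperplane.
\end{proof}

\subsection{The closing lemma}
We need to extend the Aubry flows to the whole torus, continuously with respect to $c$. Recall that $\tA_c$ is the graph of a vector field $V_c$ on $\A_c$.

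\begin{Lem}\label{le:extension}
Let $\mathcal D\subset\cS$ be a compact set of simple classes. There are vector fields $Y_c$ on $\T^n$, $c\in\mathcal D$, jointly continuous in $(c,x)$ and uniformly Lipschitz in $x$, such that $Y_c=V_c$ on $\A_c$.
\end{Lem}

\begin{proof}
Let $\lambda$ be a common Lipschitz constant of the fields $V_c$. For each component $V_c^i$, set
\[
g^-(c,x)=\max_{y\in\A_c}\big\{V^i_c(y)-\lambda d(x,y)\big\},\qquad
g^+(c,x)=\min_{y\in\A_c}\big\{V^i_c(y)+\lambda d(x,y)\big\}.
\]
These functions are $\lambda$-Lipschitz in $x$, coincide with $V^i_c$ on $\A_c$, and satisfy $g^-\leqslant g^+$. Since $\tA_c$ is upper semicontinuous, $g^-$ is upper semicontinuous and $g^+$ is lower semicontinuous. By Hahn's insertion theorem, there is a continuous $g$ with $g^-\leqslant g\leqslant g^+$. The function
\[
Y^i_c(x)=\min_{y\in\T^n}\{g(c,y)+\lambda d(x,y)\}
\]
is jointly continuous and $\lambda$-Lipschitz in $x$, and it still lies between $g^-$ and $g^+$.
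\end{proof}

\begin{Pro}\label{pr:closing}
Let $O\subset\cS$ be a nonempty open set of simple classes with $G_c\neq\varnothing$. If $O$ contains no segment, then $\Gamma(G_c)\neq\{0\}$ for some $c\in O$.
\end{Pro}

\begin{proof}
Suppose that $\Gamma(G_c)=\{0\}$ for all $c\in O$. Then each connected component of the lift of $G_c$ to $\R^n$ projects injectively to $\T^n$.

\smallskip
\emph{Step 1: a height function.}
Fix $c_0\in O$, and fix $c_*$ with $\alpha(c_*)<E$. For $\rho\in\partial\alpha(c_0)$ we have $\langle c_0-c_*,\rho\rangle\geqslant E-\alpha(c_*)>0$. By Lemma~\ref{le:drift}, there is a smooth $F:\R^n\to\R$ with periodic gradient such that $\langle DF,V_{c_0}\rangle>0$ on $\A_{c_0}$.

The zeros of $DF$ form a compact subset of $G_{c_0}$. Choose a nonempty finite set $P\subset\T^n$ and $r>0$ such that
\[
K=\bigcup_{p\in P}\overline B(p,r)
\]
is contained in $G_{c_0}$ and contains these zeros in its interior. After shrinking $O$, there is $\kappa>0$ such that, for all $c\in O$,
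\[
K\subset G_c\qquad\text{and}\qquad\langle DF,V_c\rangle\geqslant\kappa\ \text{ on }\A_c.
\]

\smallskip
\emph{Step 2: a starting point.}
Fix a lift $p_0$ of a point of $P$. Let $W_c\subset\R^n$ be the component of the lift of $G_c$ that contains $p_0$, and let $P_c$ be the set of lifts of points of $P$ that lie in $W_c$. By injectivity, $\#P_c\leqslant\#P$. Choose $c'\in O$ for which $\#P_{c'}$ is maximal. Compact paths in $W_{c'}$ persist, so $P_c\supset P_{c'}$ for $c$ near $c'$. Hence $P_c=P_{c'}$ for these $c$.

The set $W_{c'}$ is invariant under the flow of any Lipschitz extension of $V_{c'}$. Its boundary is therefore a nonempty union of Aubry orbits, along which $F$ tends to $+\infty$. Thus we can choose $y\in W_{c'}$ with
\begin{equation}\label{eq:above}
F(y)>\max\big\{F(x):x\in\overline B(p,r),\ p\in P_{c'}\big\}.
\end{equation}
We shrink $O$ to a neighborhood of $c'$ on which $y\in W_c$ and $P_c=P_{c'}$.

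Let $c_1\in O$ be a smooth class, with outer unit normal $\nu$. Near $c_1$, the hypersurface $\cS$ is a graph
\[
c(b)=c_1+b-\chi(b)\nu,\qquad b\in\Delta,
\]
where $\Delta$ is a closed ball centered at the origin of $\nu^\perp$, and $\chi\geqslant0$ is convex with $\chi(0)=0$. We take $\Delta$ so small that $c(\Delta)\subset O$ and
\begin{equation}\label{eq:normal1}
\langle\rho,\nu\rangle>0\qquad\text{for all }\rho\in\partial\alpha(c(b)),\ b\in\Delta.
\end{equation}
Since $O$ contains no segment, $\chi>0$ on $\partial\Delta$. An outer normal $\rho$ at $c(b)$ satisfies $\langle\rho,c(b)-c_1\rangle\geqslant0$, and so
\begin{equation}\label{eq:normal2}
\langle\rho,b\rangle\geqslant\chi(b)\langle\rho,\nu\rangle>0\qquad\text{for all }\rho\in\partial\alpha(c(b)),\ b\in\partial\Delta.
\end{equation}

\smallskip
\emph{Step 3: following the gap.}
Let $Y_c$ be given by Lemma~\ref{le:extension} for $\mathcal D=c(\Delta)$. Let $\Xi$ be a smooth vector field on $\T^n$ with $\langle DF,\Xi\rangle=1$ outside the interior of $K$, and set
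\[
X_c=Y_c+\max\big\{0,\kappa-\langle DF,Y_c\rangle\big\}\,\Xi.
\]
Then $X_c=V_c$ on $\A_c$, and $\langle DF,X_c\rangle\geqslant\kappa$ outside the interior of $K$. Let $\xi_c(t)$, $t\geqslant0$, be the orbit of $X_c$ in $\R^n$ that starts at $y$. It is continuous in $(c,t)$, and it stays in $W_c$ because $\A_c$ is invariant. Moreover,
\begin{equation}\label{eq:avoid}
\xi_c(t)\notin K\qquad\text{for all }c\in\mathcal D,\ t\geqslant0.
\end{equation}
Indeed, at the first time $t$ with $\xi_c(t)\in K$, we would have $F(\xi_c(t))\geqslant F(y)$. The ball containing $\xi_c(t)$ would lie in $W_c$, so its center would belong to $P_c=P_{c'}$. This contradicts \eqref{eq:above}.

\smallskip
\emph{Step 4: the direction of the gap.}
Let $c_j\to c$ in $\mathcal D$ and $t_j\to\infty$. We claim that every limit point of $\xi_{c_j}(t_j)/t_j$ belongs to $\partial\alpha(c)$.

Along a subsequence, the empirical measures of $\xi_{c_j}|_{[0,t_j]}$ converge to an $X_c$-invariant probability measure $\mu$ on $\T^n$, and $\xi_{c_j}(t_j)/t_j\to\int X_c\,d\mu$. By Lemma~\ref{le:recurrence}, $\int_{G_c}X_c\,d\mu=0$. The restriction of $\mu$ to $G_c$ is invariant, and $F$ is the sum of a linear and a periodic function. Hence
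\[
\int_{G_c}\langle DF,X_c\rangle\,d\mu=0.
\]
By \eqref{eq:avoid}, the integrand is at least $\kappa$ on the support of $\mu$. So $\mu$ is concentrated on $\A_c$, and the claim follows from Proposition~\ref{pr:facts}(b).

By the claim, \eqref{eq:normal1}, \eqref{eq:normal2} and compactness, there are $\sigma>0$ and $T>0$ such that, for $t\geqslant T$,
\begin{equation}\label{eq:cone}
\langle\xi_{c(b)}(t),\nu\rangle\geqslant\sigma t\quad(b\in\Delta),\qquad
\langle\xi_{c(b)}(t),b\rangle\geqslant\sigma t\quad(b\in\partial\Delta).
\end{equation}

\smallskip
\emph{Step 5: closing.}
Increase $T$ so that $\sigma T>\sqrt n\,|b|$ on $\partial\Delta$. Choose $q\in p_0+\Z^n$ within distance $\sqrt n$ of the half-line $\R_+\nu$, and so far out that $\langle q,\nu\rangle>\langle\xi_{c(b)}(T),\nu\rangle$ for all $b\in\Delta$. Then choose $T'>T$ with $\sigma T'>\langle q,\nu\rangle$. On the solid cylinder $\{b+t\nu:b\in\Delta,\ T\leqslant t\leqslant T'\}$, consider the continuous vector field
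\[
b+t\nu\longmapsto\xi_{c(b)}(t)-q.
\]
By \eqref{eq:cone} and these choices, it points strictly outward on the lateral boundary and on both bases. By Brouwer's theorem it has a zero. Thus $\xi_c(t)=q\in K$ for some $c$ and $t$, contrary to \eqref{eq:avoid}.
\end{proof}

\begin{The}\label{th:closing}
Let $O\subset\cS$ be an open set of simple classes whose weak KAM solutions are singular. There is an open dense subset $O'$ of $O$ such that, for every $c\in O'$, the singular set $\Sigma_{u_c}$ contains a closed curve of nonzero class. If $n\geqslant3$, then $O'$ can be chosen so that, at every smooth $c\in O'$, there is such a curve whose class is not parallel to the normal $\nu$.
\end{The}

\begin{proof}
Closed curves in $G_c$ persist under small changes of $c$. So it suffices to find, in any nonempty open set $O_1\subset O$, a nonempty open subset with the stated properties.

If $O_1$ contains a segment, then $\dim\Gamma(G_c)\geqslant n-1$ for $c$ near its midpoint, by Proposition~\ref{pr:flat}. For $n\geqslant3$ this gives two independent classes of closed curves, one of which is not parallel to $\nu$.

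Otherwise, Proposition~\ref{pr:closing} gives an open set $O_2\subset O_1$ and a closed curve of class $z\neq0$ that lies in $G_c$ for all $c\in O_2$. The classes having a normal parallel to $z$ are the maximizers and the minimizers of $\langle z,\cdot\rangle$ on $\cB$. These form two convex sets. Each of them meets $O_2$ in at most one point, because $O_2$ contains no segment. We remove these points from $O_2$.
\end{proof}

\begin{Rem}
For $n=2$, a noncontractible closed curve in $G_c$ produces a flat of $\alpha$. In that case Theorem~\ref{th:closing} reflects the known relation between gaps and flats \cite{Bangert,MS}, whose proofs use the order structure and periodic minimizers. No periodic minimizer is used above.
\end{Rem}

\section{Applications to homoclinic orbits}

\subsection{Tori of codimension two}

\begin{defn}
Let $c$ be a smooth class with normal $\nu$. A \emph{transversal torus} for $c$ is a continuous map $\T^{n-2}\to G_c$ whose coordinate circles have classes $z_1,\dots,z_{n-2}$ such that $z_1,\dots,z_{n-2},\nu$ are linearly independent.
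\end{defn}

\begin{The}\label{th:torus}
Let $c\in\cS$ be a simple and smooth class that has a transversal torus.
\begin{enumerate}[\rm (a)]
\item There is an orbit homoclinic to $\tA_c$.
\item If $c$ is also extreme, there are infinitely many such orbits, and the Hamiltonian flow on $\{H=E\}$ has positive topological entropy.
\end{enumerate}
\end{The}

\begin{Rem}
A transversal torus exists, in any dimension, if $\A_c$ has zero two-dimensional Hausdorff measure. Indeed, choose $i\neq j$ with $\nu_i\neq0$. The projection of $\A_c$ to the torus of the coordinates $(x_i,x_j)$ omits a point, and the fiber over that point is a transversal torus.
\end{Rem}

We now fix the notation for the proof. Let $Z:\R^{n-2}\to\R^n$ be a lift of the transversal torus, and let $\Lambda$ be the lattice generated by the $z_i$. Choose independent linear forms $f$ and $\omega$ that vanish on $\Lambda$ and satisfy
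\[
f(\nu)>0,\qquad\omega(\nu)=0.
\]
Fix $R$ such that $|f|<R$ and $|\omega|<R$ on the image of $Z$. Let $\varepsilon_0$ and $r_0$ be given by Lemma~\ref{le:basic}(b) for the image of the torus.

Since $\partial\alpha(c)\subset\R_+\nu$, Lemma~\ref{le:drift} and the superlinearity of $\ell$ give $\kappa,C>0$ such that every curve $\gamma:[s,t]\to\R^n$ satisfies
\begin{align}
f(\gamma(t)-\gamma(s))&\geqslant\kappa(t-s)-C\big(1+A(\gamma)\big),\label{eq:forward}\\
|\gamma(t)-\gamma(s)|&\leqslant C\big(t-s+A(\gamma)\big).\label{eq:speed}
\end{align}
For a closed curve, $1+A(\gamma)$ can be replaced by $A(\gamma)$ in \eqref{eq:forward}. Consequently, a closed curve of nonzero class $k$ and sufficiently small action has duration at least $1/(2C)$, and satisfies $f(k)>0$.

Lemma~\ref{le:drift} also gives, for every $\theta>0$, a constant $C_\theta$ such that
\begin{equation}\label{eq:sublinear}
|\omega(\gamma(t)-\gamma(s))|\leqslant\theta f(\gamma(t)-\gamma(s))+C_\theta\qquad(s\leqslant t)
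\end{equation}
along all Aubry orbits.

\begin{Lem}\label{le:dichotomy}
One of the following holds.
\begin{enumerate}[\rm (I)]
\item There are an open neighborhood $U$ of $\A_c$ in $\T^n$ and a locally constant function $\psi$ on its lift such that $\psi(x+k)=\psi(x)+\omega(k)$ for all $k\in\Z^n$.
\item For every $\delta>0$, possibly after changing the sign of $\omega$, there is a finite set $\mathcal K\subset\Z^n$ on which $\omega>0$ such that every point of $\A_c$ is the base point of a closed curve with action less than $\delta$ and class in $\mathcal K$.
\end{enumerate}
\end{Lem}

\begin{proof}
Fix $a\in\A_c$. Let $\Omega_\delta$ be the set of the numbers $\omega(k)$, where $k$ is the class of a closed curve based at $a$ with action less than $\delta$.

Suppose that $\Omega_\delta=\{0\}$ for some $\delta$. Let $U$ be the set of the points $x$ that can be reached from some $a+k$, and from which some $a+k'$ can be reached, in both cases with action less than $\delta/2$. This set is open and periodic, and it contains $\A_c$ by Lemma~\ref{le:basic}(c). For all such $k$ and $k'$ we have $\omega(k)=\omega(k')$. So $\psi(x)=\omega(k)$ is well defined and locally constant, and (I) holds.

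Suppose now that $\Omega_\delta\neq\{0\}$ for all $\delta$. Fix $\delta$, and let $x\in\A_c$. Going from $x$ to $a$, then along a closed curve $\lambda$ based at $a$, and then back to $x$, we get a closed curve based at $x$. Its class is the class of $\lambda$ plus the class $k_x$ of the round trip, and the round trip can be given arbitrarily small action.

If $\Omega_{\delta/2}$ is unbounded, say from above, we take a round trip of action less than $\delta/2$. We then choose $\lambda$ of action less than $\delta/2$ with $\omega$-value larger than $|\omega(k_x)|$.

If $\Omega_{\delta/2}\subset[-M,M]$, then $\Omega_{\delta/(2N)}\subset[-M/N,M/N]$, as one sees by iterating closed curves $N$ times. We fix $\lambda$ of action less than $\delta/2$ and nonzero $\omega$-value, say positive. We then take the round trip of action less than $\delta/(2N)$, with $M/N$ smaller than this value.

In both cases we obtain, at every $x\in\A_c$, a closed curve with action less than $\delta$ and positive $\omega$-value. The same class works for all nearby points, so (II) follows by compactness.
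\end{proof}

Case (I) is the classical situation of \cite{Bolotin,CP}.

\begin{Lem}\label{le:caseI}
In case {\rm(I)}, there is an orbit homoclinic to $\tA_c$, and $c$ is not extreme.
\end{Lem}

\begin{proof}
Closed curves in $U$ have zero $\omega$-value. By Lemma~\ref{le:basic}(b) and (c), there are closed curves in $U$ based at $a\in\A_c$, with bounded action and durations tending to infinity. Append to each of them a fixed closed curve of nonzero $\omega$-value. Then minimize the action among closed curves with the same period and class. We obtain periodic extremals $\gamma_j$ with bounded action and periods tending to infinity. In particular, their energies are bounded. Each $\gamma_j$ leaves $U$, say at time $0$. A subsequence converges to an extremal $\gamma$ of finite action with $\gamma(0)\notin U$, and Lemma~\ref{le:basic}(a) applies.

Next, let $\zeta$ be a smooth periodic cutoff function, supported in $U$ and equal to $1$ near $\A_c$. The gradient of $\tilde\psi=\zeta\psi+(1-\zeta)\omega$ is periodic, has mean $\omega$, and vanishes near $\A_c$. Since $w$ is strict on $G_c$, we have $H(x,c+Dw\pm\varepsilon D\tilde\psi)\leqslant E$ for small $\varepsilon$. So $c\pm\varepsilon\omega\in\cB$, and $c$ is not extreme.
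\end{proof}

To treat case (II), choose a vector $e$ with $f(e)=0$ and $\omega(e)=1$. The map
\[
(s,t)\longmapsto Z(s)+te,\qquad s\in\R^{n-2},\ t\geqslant0,
\]
is a proper singular hypersurface with boundary $Z$, contained in the slab $\{|f|<R\}$. Let $\gamma$ be a curve that avoids $Z$ and goes from $\{f\leqslant-R\}$ to $\{f\geqslant R\}$. We denote by $I(\gamma)\in\Z$ its algebraic intersection number with this hypersurface. It depends only on the part of $\gamma$ in the slab. It is invariant under translations by $\Lambda$, and under homotopies that avoid $Z$ and keep the endpoints outside the slab.

The linear homotopy from $Z$ to the subspace spanned by $\Lambda$ stays in $\{|f|<R,\ |\omega|<R\}$. Hence, with a suitable orientation,
\begin{equation}\label{eq:side}
I(\gamma)=
\begin{cases}
1&\text{if }\omega\geqslant R\text{ at all points of }\gamma\text{ in the slab},\\
0&\text{if }\omega\leqslant-R\text{ at all points of }\gamma\text{ in the slab}.
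\end{cases}
\end{equation}
For $m\in\Z^n$, we set $I_m(\gamma)=I(\gamma-m)$.

We call a curve $\gamma:\R\to\R^n$ \emph{cheap} if $A(\gamma)\leqslant\varepsilon_0$. Such a curve stays at distance at least $r_0$ from all the lattice translates of $Z$. By \eqref{eq:forward}, $f(\gamma(t))\to\pm\infty$ as $t\to\pm\infty$, and $f$ never drops by more than $2C$ along $\gamma$. In particular, all the numbers $I_m(\gamma)$ are defined. By \eqref{eq:forward} and \eqref{eq:speed}, the part of $\gamma$ in a translate of the slab has uniformly bounded diameter. So \eqref{eq:side} yields a constant $C_1$ such that, whenever $f(\gamma(t))=f(m)$,
\begin{equation}\label{eq:height}
I_m(\gamma)\leqslant0\ \Longrightarrow\ \omega(\gamma(t)-m)\leqslant C_1,\qquad
I_m(\gamma)\geqslant1\ \Longrightarrow\ \omega(\gamma(t)-m)\geqslant-C_1.
\end{equation}
None of the constants introduced so far depends on the sign of $\omega$.

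\begin{defn}
Let $m\in\Z^n$ satisfy $f(m)>2R+4C$. A cheap curve \emph{climbs} $m$ if $I_0(\gamma)\leqslant0$ and $I_m(\gamma)\geqslant1$. The vector $m$ is \emph{forbidden} if no Aubry orbit climbs it.
\end{defn}

\begin{Lem}\label{le:forbidden}
In case {\rm(II)}, for every small $\delta>0$ there are a forbidden vector and a curve $\gamma^*$ that climbs it, such that $A(\gamma^*)<\delta$ and $\gamma^*$ follows Aubry orbits for large $|t|$.
\end{Lem}

\begin{proof}
Let $\mathcal K$ be as in (II), with $\delta<\varepsilon_0$ so small that $f>0$ on $\mathcal K$. Choose $\theta>0$ such that the linear form $S=\omega-\theta f$ has a positive minimum $\sigma$ on $\mathcal K$.

Let $\mathcal R$ be the set of the vectors that are climbed by some Aubry orbit. This set is not empty. Indeed, translate any Aubry orbit by a lattice vector near $-te$, with $t$ large, so that $I_0=0$ by \eqref{eq:side}. Then choose $m$ with $f(m)$ in a bounded range and $\omega(m)$ very negative, so that $I_m=1$. By \eqref{eq:height} and \eqref{eq:sublinear}, $S\leqslant2C_1+C_\theta$ on $\mathcal R$.

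Choose $m\in\mathcal R$ with $S(m)>\sup_{\mathcal R}S-\sigma$, an Aubry orbit $\gamma$ that climbs $m$, and a time $t^*$ with $f(\gamma(t^*))=f(m)/2$. There is a closed curve based at $\gamma(t^*)$ with action less than $\delta$ and class $k\in\mathcal K$. Let $\gamma^*$ follow $\gamma$ up to time $t^*$, then this closed curve, and then $\gamma+k$. Then $A(\gamma^*)<\delta$.

After time $t^*$, both $\gamma$ and $\gamma^*$ satisfy $f\geqslant f(m)/2-2C>R$. Hence $I_0(\gamma^*)=I_0(\gamma)$. Before they merge, both $\gamma^*$ and $\gamma+k$ satisfy
\[
f\leqslant f(m)/2+f(k)+2C<f(m+k)-R.
\]
Hence $I_{m+k}(\gamma^*)=I_m(\gamma)$. So $\gamma^*$ climbs $m+k$. This vector is forbidden, because $S(m+k)>\sup_{\mathcal R}S$.
\end{proof}

\begin{Lem}\label{le:minimize}
If a curve of action less than $\delta\leqslant\varepsilon_0$ climbs a forbidden vector $m$, then there is a homoclinic orbit with action less than $\delta$.
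\end{Lem}

\begin{proof}
Let $\gamma_j$ be a minimizing sequence for the action among the cheap curves that climb $m$, normalized by $f(\gamma_j(0))=0$. By \eqref{eq:forward}, these curves cross both slabs within a fixed time interval. By \eqref{eq:height} and \eqref{eq:speed}, $\omega(\gamma_j(0))$ is bounded. After translations by $\Lambda$, the points $\gamma_j(0)$ are therefore bounded.

By Tonelli's theorem, a subsequence converges locally uniformly to a curve $\gamma$ whose action does not exceed the infimum. All these curves stay at distance at least $r_0$ from $Z$ and $Z+m$. So the intersection numbers pass to the limit, and $\gamma$ is a minimizer.

Replace a short arc of $\gamma$ by a Tonelli minimizer with the same endpoints and duration. The action does not increase. By \eqref{eq:speed}, both arcs lie in a ball of radius less than $r_0$ centered on $\gamma$, so $I_0$ and $I_m$ do not change. Hence short arcs of $\gamma$ are minimizers, and $\gamma$ is an extremal. Its action is positive because $m$ is forbidden, and Lemma~\ref{le:basic}(a) applies.
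\end{proof}

Lemmas~\ref{le:dichotomy}--\ref{le:minimize} prove part (a) of Theorem~\ref{th:torus}. If $c$ is extreme, then case (II) holds. We then get homoclinic orbits of arbitrarily small positive action, and hence infinitely many. It remains to estimate the entropy.

\subsection{Topological entropy}
The following gluing argument adapts Mather's method \cite{Mather93}. The climbs are spaced according to the values of $f$ on lattice vectors, so that no constraint on time is active.

\begin{proof}[End of the proof of Theorem~\ref{th:torus}]
Fix a small $\delta<\varepsilon_0/5$. Let $m$ be the forbidden vector and $\gamma^*$ the curve given by Lemma~\ref{le:forbidden}, with $f(\gamma^*(0))=0$. Choose $\tau\geqslant1$ so large that $\gamma^*(\pm\tau)\in\A_c$ and
\begin{equation}\label{eq:tau}
\kappa\tau/2>2C+f(m)+R+1.
\end{equation}
Let $\mathcal E$ be the set of the curves $\gamma:[-\tau,\tau]\to\R^n$ such that
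\[
A(\gamma)\leqslant\varepsilon_0,\qquad f(\gamma(0))=0,\qquad I_0(\gamma)\leqslant0,\qquad I_m(\gamma)\geqslant1.
\]
As in Lemma~\ref{le:minimize}, $\mathcal E$ is compact modulo $\Lambda$. Since $m$ is forbidden, the action has a positive minimum $\varepsilon_1$ on $\mathcal E$.

\smallskip
\emph{Step 1: connecting curves.}
Let $\hat h(x,y)=h_c(x,y)+w(x)-w(y)\geqslant0$, where $h_c$ is Peierls' barrier, and fix $a\in\A_c$. By Proposition~\ref{pr:facts}(d), $\hat h$ vanishes on $\A_c\times\A_c$, and $\hat h(x,y)=\hat h(x,a)+\hat h(a,y)$. There are constants $T_1$ and $D_1$ with the following properties.
\begin{enumerate}[(i)]
\item Every curve from $x$ to $y$ of duration at least $T_1$ has action at least $\hat h(x,y)-\delta$.
\item For $x,y\in\R^n$ and $r\geqslant D_1$, there is a curve from $x$ to some $y'\in y+\Z^n$ with action at most $\hat h(x,y)+\delta$ and $r\leqslant f(y'-x)\leqslant r+D_1$.
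\end{enumerate}
Property (i) follows from the definition of $h_c$ and the equicontinuity of the functions $h_c^t$. For (ii), note that, by compactness, any two points of $\T^n$ are joined by a curve of uniformly bounded displacement whose action exceeds $\hat h$ by at most $\delta/2$. Use one such curve to go from $x$ to $a$, follow the Aubry orbit of $a$ for a suitable time, and use another one to reach $y$.

\smallskip
\emph{Step 2: minimizing chains.}
We shall choose constants $D$, $M$ and $D_0\geqslant MD$ later, in this order, with $D_0$ large. Let $N\geqslant2$ and $j\in\{1,\dots,M\}^N$. A \emph{$j$-chain} consists of times $0=t_0<\dots<t_N$ with $t_i-t_{i-1}\geqslant2\tau$, vectors $k_0=0,k_1,\dots,k_N\in\Z^n$, and a curve $\gamma:[-\tau,t_N+\tau]\to\R^n$ such that
\begin{equation}\label{eq:chain}
\gamma(t_i+\cdot)-k_i\in\mathcal E,\qquad 0\leqslant f(k_i-k_{i-1})-D_0-j_iD\leqslant D_1.
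\end{equation}
Chains exist by (ii). Along a minimizing sequence, the times are bounded by \eqref{eq:forward}, and the vectors $k_i$ are bounded modulo $\Lambda$ by \eqref{eq:speed}. So there is a $j$-chain $\gamma$ of least action.

Let $0<i<N$, and set $x=\gamma(t_{i-1}+\tau)$ and $y=\gamma(t_{i+1}-\tau)$. Replace the arc from $x$ to $y$ by a translate of $\gamma^*|_{[-\tau,\tau]}$, preceded and followed by curves given by (ii), and translate the rest of $\gamma$ accordingly. With suitable values of $r$, this is again a $j$-chain. Therefore
\begin{equation}\label{eq:surgery}
A\big(\gamma|_{[t_{i-1}+\tau,\,t_{i+1}-\tau]}\big)\leqslant\hat h(x,a)+\hat h(a,y)+3\delta.
\end{equation}
In particular, the action on each interval $[t_{i-1},t_i]$ is at most $C_2=2\max\hat h+3$. By \eqref{eq:forward} and \eqref{eq:speed}, there is then a constant $C_3$, independent of $D$, $M$, $N$ and of all large $D_0$, such that
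\begin{equation}\label{eq:durations}
D_0/C_3\leqslant t_i-t_{i-1}\leqslant C_3D_0.
\end{equation}
Take $D_0\geqslant C_3(T_1+4\tau)$. By (i), the arcs of $\gamma$ over $[t_{i-1}+\tau,t_i-2\tau]$ and $[t_i+2\tau,t_{i+1}-\tau]$ have action at least $\hat h(x,a)-\delta$ and $\hat h(a,y)-\delta$, respectively. So \eqref{eq:surgery} gives
\begin{equation}\label{eq:window}
A\big(\gamma|_{[t_i-2\tau,\,t_i+2\tau]}\big)\leqslant5\delta<\varepsilon_0\qquad(0<i<N).
\end{equation}

We claim that $\gamma$ is an extremal of energy $E$ on $(\tau,t_N-\tau)$. Replace a short arc by a Tonelli minimizer. If the arc meets none of the intervals $[t_i-\tau,t_i+\tau]$, we still have a $j$-chain. Otherwise it lies in some $[t_i-2\tau,t_i+2\tau]$, and \eqref{eq:window} still holds for the new curve. By \eqref{eq:forward} and \eqref{eq:tau}, the new curve reaches the level $f=f(k_i)$ at a time $t_i'$ with $|t_i'-t_i|<\tau/2$. Moreover, within $[t_i-2\tau,t_i+2\tau]$, it meets the slabs of $k_i$ and $k_i+m$ only when $|t-t_i|<\tau/2$. Its intersection numbers are unchanged, as in Lemma~\ref{le:minimize}. So it is a $j$-chain with $t_i'$ in place of $t_i$.

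Thus short arcs of $\gamma$ are minimizers, and $\gamma$ is an extremal. Its energy is $E$, because the durations of the connecting arcs can be varied freely.

\smallskip
\emph{Step 3: counting.}
Let $T=C_3D_0N$. Pad each $j\in\{1,\dots,M\}^N$ with enough letters on both sides, take a minimizing chain, and shift the time. We obtain an extremal $\gamma_j$ of energy $E$ on $[-\tau-1,T+\tau+1]$, which satisfies \eqref{eq:chain} at times $0=t_0<\dots<t_N\leqslant T$. By \eqref{eq:durations}, its action is at most $C_2(C_3^2N+4)$.

Call an integer $l\in[0,T]$ \emph{marked} for $j$ if the action of $\gamma_j$ on $[l-\tau-1,l+\tau+1]$ is at least $\varepsilon_1/2$. There are at most $JN$ marked integers, where $J$ does not depend on $D$, $M$, $D_0$ or $N$.

Choose $\epsilon\in(0,1/4)$ such that $\ell$ varies by at most $\varepsilon_1/(4\tau)$ between $\epsilon$-close points of the energy level. Suppose that the orbit of $\gamma_{j'}$ stays $\epsilon$-close to that of $\gamma_j$ on the whole time interval. Then the integer parts $l_i$ of the times $t'_i$ of $\gamma_{j'}$ are distinct and marked for $j$. Furthermore,
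\[
\big|f(\gamma_{j'}(t'_i)-\gamma_{j'}(t'_{i-1}))-f(\gamma_j(l_i)-\gamma_j(l_{i-1}))\big|\leqslant C_4,
\]
where $C_4$ depends only on $f$ and on the maximal speed on the energy level. Take $D>D_1+2C_4$. By \eqref{eq:chain}, the set $\{l_0,\dots,l_N\}$ then determines $j'$. So there are at most $2^{JN}$ such words $j'$.

It follows that at least $(M/2^J)^N$ of the orbits $\gamma_j$ are mutually $\epsilon$-separated on a time interval of length $C_3D_0N+2\tau+2$. Choosing $M>2^J$, we conclude that the entropy is positive.
\end{proof}

\subsection{Three degrees of freedom}

\begin{The}\label{th:main}
Let $H$ be a smooth Tonelli Hamiltonian on $\T^3\times\R^3$, and let $E>\min\alpha$. Let $c_0\in\cS$ satisfy $\A_{c_0}\neq\T^3$; this is the case if some weak KAM solution $u_{c_0}$ has a singular point. Let $O$ be any sufficiently small open neighborhood of $c_0$ in $\cS$.
\begin{enumerate}[\rm (a)]
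\item There is $c\in O$ such that $\tA_c$ has a homoclinic orbit.
\item If all the classes in $O$ are simple, then $\tA_c$ has a homoclinic orbit for every smooth class $c$ in an open dense subset of $O$. These classes form a residual subset of $O$ of positive measure.
\item If, in addition, $O$ contains no segment, then each of these Aubry sets has infinitely many homoclinic orbits, and the flow on $\{H=E\}$ has positive topological entropy.
\end{enumerate}
\end{The}

\begin{proof}
Suppose that some $c\in O$ is not simple. By Proposition~\ref{pr:facts}(e), $\tA_c$ is disconnected. The Ma\~n\'e set $\tN_c$ is connected, so it contains an orbit outside $\tA_c$. This orbit is homoclinic to $\tA_c$ by Proposition~\ref{pr:facts}(c), and (a) holds.

Suppose now that all the classes in $O$ are simple. By upper semicontinuity, $G_c\neq\varnothing$ for all $c\in O$, provided that $O$ is small. Let $O'$ be given by Theorem~\ref{th:closing}. For a smooth $c\in O'$, the set $\Sigma_{u_c}\subset G_c$ contains a closed curve whose class is not parallel to $\nu$. Since $n-2=1$, this curve is a transversal torus. Theorem~\ref{th:torus}(a) gives (b), and hence (a). If $O$ contains no segment, all its classes are extreme, and Theorem~\ref{th:torus}(b) gives (c).
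\end{proof}

\begin{Cor}
Let $n=3$ and $E>\min\alpha$.
\begin{enumerate}[\rm (a)]
\item The classes $c$ for which $\tA_c$ is an invariant Lagrangian torus or has a homoclinic orbit are dense in $\cS$.
\item Suppose that the flow on $\{H=E\}$ has zero topological entropy. If an open set $O\subset\cS$ consists of simple classes and contains no segment, then $\tA_c$ is an invariant Lagrangian torus, and $u_c\in C^{1,1}$, for every $c\in O$.
\end{enumerate}
\end{Cor}

\begin{Rem}\label{re:open}
Two questions remain open. The first is whether every Aubry set with $\A_c\neq\T^3$ has a homoclinic orbit; our proof has to move the class. The second concerns $n\geqslant4$. Theorems~\ref{th:closing} and~\ref{th:torus} hold in every dimension, but the former produces a curve and the latter needs a torus of dimension $n-2$. Tuning $c$ brings one point of a gap back to itself, and we do not know how to bring back a whole closed curve.
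\end{Rem}

\appendix
\section{Results from weak KAM theory}

For $c\in\cS$ and $t>0$, let $h^t_c(x,y)$ be the infimum of $\int_0^t\big(L(\gamma,\dot\gamma)-\langle c,\dot\gamma\rangle+E\big)\,ds$ over the curves from $x$ to $y$ in $\T^n$. The functions $h_c^t$, $t\geqslant1$, are equi-Lipschitz. Peierls' barrier and the projected Aubry set are
\[
h_c=\liminf_{t\to\infty}h^t_c,\qquad\A_c=\{x:h_c(x,x)=0\}.
\]
The Aubry classes are the equivalence classes in $\A_c$ for the pseudometric $d_c(x,y)=h_c(x,y)+h_c(y,x)$. The Ma\~n\'e set $\tN_c\subset T\T^n$ is the union of the orbits each arc of which minimizes the above integral among all curves with the same endpoints and any duration.

\begin{Pro}\label{pr:facts}
Let $c\in\cS$.
\begin{enumerate}[\rm (a)]
\item \textup{(\cite{Bernard07})} There is $w\in C^{1,1}(\T^n)$ with $H(x,c+Dw)\leqslant E$, where equality holds exactly on $\A_c$. Every $C^1$ subsolution satisfies the equation on $\A_c$.
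\item \textup{(\cite{Mather91,Mather93,Fathi})} The Aubry set $\tA_c$ is the graph of $V_c=H_p(x,c+Dw)$ over $\A_c$. It is nonempty, compact and invariant, and has energy $E$. The Lipschitz constant of $V_c$ on $\A_c$ is bounded independently of $c\in\cS$. The rotation vector $\int v\,d\mu$ of any invariant probability measure on $\tA_c$ belongs to $\partial\alpha(c)$. Every weak KAM solution is differentiable on $\A_c$, with gradient $Dw$.
\item \textup{(\cite{CI,Bernard02,Fathi})} The set $\tN_c$ is compact, connected and invariant, and it contains $\tA_c$. Its orbits converge to $\tA_c$ in both time directions. The map $c\mapsto\tN_c$ is upper semicontinuous.
\item \textup{(\cite{CI,Fathi})} The class $c$ is simple if and only if $d_c$ vanishes on $\A_c\times\A_c$. In that case $\tN_c=\tA_c$, and $h_c(x,y)=h_c(x,a)+h_c(a,y)$ for all $x,y\in\T^n$ and $a\in\A_c$. Since $h_c(x,y)\geqslant w(y)-w(x)$ everywhere, equality then holds on $\A_c\times\A_c$.
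\item \textup{(\cite{FFR})} If $n=3$, the metric quotient of $(\A_c,d_c)$ has zero one-dimensional Hausdorff measure. In particular, if $\A_c$ is connected, then $c$ is simple.
\item \textup{(\cite{CCF})} Let $\mathcal I(u_c)$ be the union of the curves that are calibrated by $u_c$ on all of $\R$. The inclusion of $\Sigma_{u_c}$ in $\T^n\setminus\mathcal I(u_c)$ is a homotopy equivalence. If $c$ is simple, then $\mathcal I(u_c)=\A_c$ by {\rm(d)}.
\end{enumerate}
\end{Pro}

\end{document}
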